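\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,array}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ctwo}{$\text{C}^2$}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\scc}{\mathrm{scc}}
\newcommand{\iv}[1]{[\![#1]\!]}
\newcommand{\ev}{\mathcal{E}}
\newcommand{\bc}{\bm{c}}
\newcommand{\bd}{\bm{d}}
\newcommand{\be}{\bm{e}}
\newcommand{\bu}{\bm{u}}
\newcommand{\Irr}{\mathsf{Irr}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\Asym}{\mathsf{Asym}}
\newcommand{\Tot}{\mathsf{Tot}}
\newcommand{\Inn}{\mathsf{In}}
\newcommand{\Rt}{\mathsf{Rt}}
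\newcommand{\Col}{\mathsf{Col}}

\title{Weighted First Order Model Counting with Graph Axioms\\ by Counting Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuang, Ku\v{z}elka, Wang and Wang proved that weighted first-order model counting for two-variable logic with counting quantifiers, \Ctwo{}, takes time polynomial in the domain size even when one binary relation must satisfy an axiom such as being a forest, bipartite, acyclic or strongly connected. We give a short, self-contained proof of this theorem for all fifteen of their axioms, with cardinality constraints and ground unary literals. After a fixed sentence is conjoined, each axiom depends only on the numbers of edges, weak components and strong components of the relation. We compute the joint distribution of these numbers by two classical recurrences, each used twice. The proof needs no sentences of growing size, no interpolation and no reciprocity theorem. It also lifts the axiom prescribing any given number of strong components.
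\end{abstract}

\section{Introduction}

\emph{First-order model counting} turns a sentence $\Psi$ into an enumeration problem: how many structures on $\{1,\dots,n\}$ satisfy $\Psi$? The models of $\forall x\forall y\,(R(x,y)\to\lnot R(y,x))$, for example, are the oriented graphs. Conjoining $\forall x\exists_{=1}y\,R(x,y)$ leaves the functions that have no cycle of length one or two. In the weighted problem, WFOMC, every true or false atom contributes a factor determined by its predicate. Inference in Markov logic networks reduces to WFOMC \cite{VdB11}.

A fragment of logic is \emph{domain-liftable} if WFOMC for each of its sentences takes time polynomial in $n$. Two-variable logic is domain-liftable \cite{VdB11,VMD14}, and so is its extension \Ctwo{} by counting quantifiers \cite{Kuz21}. With three variables the problem can be $\#\mathsf{P}_1$-hard \cite{BVGS15}.

One can go beyond \Ctwo{} by imposing an \emph{axiom}, a condition on the graph of one binary relation $R$. Trees \cite{vBK23}, linear orders \cite{TK23}, and connected graphs, forests and acyclic digraphs \cite{MBS25} were first treated by separate arguments. Kuang, Ku\v{z}elka, Wang and Wang \cite{KKWW26} covered all of these, and several more, with three polynomials modeled on the Tutte and chromatic polynomials. To compute them, they extend the sentence by up to $2n$ unary predicates, run dynamic programs over layers and grids of 1-types, and interpolate. Acyclicity and strong connectedness are then extracted at a negative number of colors, using Stanley's reciprocity theorem \cite{Sta70}. We ask:
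\begin{quotation}\itshape
Can all of these axioms be read off one table of model counts that is computed directly?
\end{quotation}

\subsection{Our Contribution}

They can. We reprove the two main theorems of \cite{KKWW26}.

\begin{theorem}\label{thm:single}
\Ctwo{} with cardinality constraints, ground unary literals and any one axiom from Table~\ref{tab:single} is domain-liftable.
\end{theorem}

\begin{theorem}\label{thm:combined}
The same holds for any one of the combined axioms in Table~\ref{tab:combined}.
\end{theorem}

\begin{table}[t]
\centering\small
\caption{The basic axioms. The first four require $R$ to be symmetric and irreflexive. The last two columns give the encodings of Section~\ref{sec:applications}; $\cc$ and $\scc$ count weak and strong components.}
\label{tab:single}
\begin{tabular}{l|p{0.34\textwidth}|l|l}
\hline
\textbf{Axiom} & \textbf{The graph of $R$ is} & \textbf{Sentence} & \textbf{Condition}\\
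\hline\hline
$\mathit{connected}_k$ & a graph with $k$ components & $\Sym$ & $\cc=k$\\
$\mathit{bipartite}$ & bipartite & $\Sym\land\Col$ & none\\
$\mathit{tree}$ & a tree & $\Sym$ & $\cc=1$, $|R|=2(n-1)$\\
$\mathit{forest}$ & a forest & $\Sym$ & $|R|=2(n-\cc)$\\
\hline
$SC$ & strongly connected & none & $\scc=1$\\
$AC$ & acyclic (a DAG) & $\Irr$ & $\scc=n$\\
$DT$ & a tree directed away from its root, which is marked by $\mathit{Root}$ & $\Irr\land\Inn\land\Rt$ & $\scc=n$, $\cc=1$\\
$DF$ & a disjoint union of directed trees & $\Irr\land\Inn$ & $\scc=n$\\
$LO$ & a reflexive linear order & $\Tot$ & $\scc=n$\\
\hline
\end{tabular}
\end{table}

\begin{table}[t]
\centering\small
\caption{The combined axioms. The first two require $R$ to be symmetric and irreflexive.}
\label{tab:combined}
\begin{tabular}{l|p{0.38\textwidth}|l|l}
\hline
\textbf{Axiom} & \textbf{The graph of $R$ is} & \textbf{Sentence} & \textbf{Condition}\\
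\hline\hline
$\mathit{bipartite}_k$ & bipartite with $k$ components & $\Sym\land\Col$ & $\cc=k$\\
$\mathit{forest}_k$ & a forest of $k$ trees & $\Sym$ & $\cc=k$, $|R|=2(n-k)$\\
$AC_k$ & a DAG with $k$ weak components & $\Irr$ & $\scc=n$, $\cc=k$\\
$BiAC$ & an acyclically oriented bipartite graph & $\Col$ & $\scc=n$\\
$\mathit{polytree}$ & an orientation of a tree & $\Asym$ & $\cc=1$, $|R|=n-1$\\
$\mathit{polyforest}$ & an orientation of a forest & $\Asym$ & $|R|=n-\cc$\\
\hline
\end{tabular}
\end{table}

Both follow from Theorem~\ref{thm:main}, which counts models by their numbers of weak and strong components. Its proof, in Section~\ref{sec:fast}, rests on two facts about a digraph: the sizes of its weak components add up to its number of vertices, and, unless it is empty, it has a strong component that no edge enters. Each fact yields a recurrence. Applying the two recurrences alternately, twice each, turns the count of all models into the count by components.

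No external result is used. In particular, we include a short proof of the known elimination of quantifiers and ground literals (Lemma~\ref{lem:normal}), which \cite{KKWW26} takes from earlier papers. The argument also lifts the axiom ``$R$ has $\ell$ strong components'' for arbitrary $\ell$, which we have not found in the literature, and it recovers the polynomials of \cite{KKWW26}.

\subsection{Related Work}

The closest method is the \emph{counting by splitting} of Malhotra, Bizzaro and Serafini \cite{MBS25}, and Lemma~\ref{lem:cut} is a form of their splitting principle. They apply it separately to connectedness, acyclicity and forests. They do not treat strong connectedness, bipartiteness or the axioms of Table~\ref{tab:combined}.

Both recurrences are classical for ordinary labeled graphs. The first is the exponential formula \cite{HP73}. The second is Robinson's inclusion--exclusion over source components \cite{Rob73,Rob95}; de Panafieu and Dovgal \cite{dPD19} give a modern account, including a variable that marks strong components. Their generating functions divide out the weight of the edges across a cut. In WFOMC that weight may vanish, or depend asymmetrically on the types of the endpoints, so we state the identities for one digraph at a time and then sum them. What we add is the observation that these identities, applied to a single statistic, give the whole of Theorems~\ref{thm:single} and~\ref{thm:combined}.

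Lemma~\ref{lem:normal} condenses Skolemization with negative weights \cite{VMD14}, the 1-type decomposition \cite{BVGS15} and Ku\v{z}elka's treatment of counting quantifiers \cite{Kuz21}. For ground unary literals see also \cite{WPWK24}. The encodings of trees, forests, bipartiteness and linear orders follow \cite{MBS25,KKWW26}. Recent algorithms specialized to counting quantifiers and to ordered domains appear in \cite{SKKWC26,TKZ26}.

\section{Preliminaries}

\subsection{Mathematical Notations}

We put $[n]=\{1,\dots,n\}$ and $0^0=1$. The bracket $\iv{A}$ is $1$ if $A$ holds and $0$ otherwise, and $[z^0]F$ is the coefficient of $z^0$ in $F$. For $\bc\in\mathbb{N}^p$, let $|\bc|=\sum_i c_i$.

Our digraphs are finite and have no loops or parallel edges; opposite edges are allowed. We write $G_{ab}=\iv{a\to b\text{ is an edge of }G}$. The subgraphs induced on a vertex set $S$ and on its complement are $G[S]$ and $G-S$. The numbers of weak and strong components of $G$ are $\cc(G)$ and $\scc(G)$, both $0$ for the empty digraph. An \emph{invariant} is a function from digraphs to $\mathbb{Z}[s,t]$ that takes equal values on isomorphic digraphs.

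\subsection{Weighted First Order Model Counting}

Fix a finite vocabulary of unary and binary predicates (see Remark~\ref{rem:arity}) containing a binary predicate $R$. Formulas of \Ctwo{} are built from atoms and equalities in the variables $x,y$, using Boolean connectives and the quantifiers $\exists_{\ge k}$. These express $\exists$, $\forall$, $\exists_{=k}$ and $\exists_{\le k}$.

For a structure $\mu$ on $[n]$, let $|P|$ be the number of true atoms of the predicate $P$. Given real weights $w(P)$ and $\overline w(P)$, the weight of $\mu$ is
\begin{equation}\label{eq:weight}
W(\mu)=\prod_P w(P)^{|P|}\,\overline w(P)^{\,n^{\mathrm{arity}(P)}-|P|}.
\end{equation}
A \emph{cardinality constraint} compares some $|P|$ with an integer. A \emph{ground unary literal} is $P(a)$ or $\lnot P(a)$ with $a\in[n]$. WFOMC is the sum of $W(\mu)$ over all $\mu$ that satisfy a sentence $\Psi$, a set $\ev$ of ground unary literals, a set of cardinality constraints, and the axiom on $R$, if there is one.

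We write $G(\mu)$ for the digraph of $R$ with its loops deleted, which does not change its components. With one variable $u_P$ for each predicate, we put $\bu^\mu=\prod_P u_P^{|P|}$.

\subsection{Data Complexity of WFOMC}

The sentence and the weights are fixed. The input consists of $n\ge1$ in unary, $\ev$, the cardinality constraints, and the parameter $k$ of the axiom. We compute exactly with rational numbers and use the weights only in a final evaluation of \eqref{eq:weight}. Polynomial time thus means polynomially many bit operations for rational weights, and polynomially many arithmetic operations for real weights.

It is well known that, once suitable types of the elements are fixed, the pairs of elements behave independently. We need the following form of this fact.

\begin{definition}\label{def:table}
A \emph{pair weighting} with $p$ colors is a family of polynomials $\beta_{ij}(\varepsilon,\delta)\in\mathbb{Z}[\bu,z]$, for $i,j\in[p]$ and $\varepsilon,\delta\in\{0,1\}$, with $\beta_{ij}(\varepsilon,\delta)=\beta_{ji}(\delta,\varepsilon)$. Let $\tau\colon V\to[p]$ be a coloring of \emph{configuration} $\bc$, meaning that $c_i$ elements have color $i$. For a digraph $G$ on $V$ and an invariant $f$, put
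\[
\beta(G)=\prod_{\{a,b\}\subseteq V,\ a\ne b}\beta_{\tau(a)\tau(b)}(G_{ab},G_{ba}),
\qquad
\widehat f(\bc)=\sum_{G\text{ on }V}f(G)\,\beta(G).
\]
By relabeling, the last sum depends on $(V,\tau)$ only through $\bc$.
\end{definition}

\begin{lemma}[Normal form]\label{lem:normal}
Every \Ctwo{} sentence $\Psi$ has a pair weighting with the following property. From $n$ and $\ev$ one can compute, in polynomial time, elements $A(\bc)\in\mathbb{Q}[\bu,z,z^{-1}]$ such that, for every invariant $f$,
\[
\sum_{\mu\models\Psi\land\ev}\bu^\mu f(G(\mu))=[z^0]\sum_{|\bc|=n}A(\bc)\,\widehat f(\bc).
\]
\end{lemma}

\begin{proof}
Up to exchanging $x$ and $y$, an innermost quantified subformula is $\exists_{\ge k}y\,\varphi(x,y)$ with $\varphi$ quantifier-free. Replace it by $Q(x)$ for a fresh predicate $Q$, and put $u_Q=1$. Repeat until no quantifier is left, identify the two variables, and call the result $\theta(x)$. The models of $\Psi$ correspond bijectively to the expanded structures satisfying $\forall x\,\theta(x)$ and the definitions
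\begin{equation}\label{eq:defs}
\forall x\,\bigl(Q_h(x)\leftrightarrow\exists_{\ge k_h}y\,\varphi_h(x,y)\bigr),\qquad h=1,\dots,r.
\end{equation}

Let $S(d,j)$ be the number of partitions of $[d]$ into $j$ nonempty blocks. Counting surjections by inclusion--exclusion gives
\[
S(d,j)\,z^{d-j}=\sum_{i=0}^{j}\frac{(-1)^{j-i}}{i!\,(j-i)!\,z^{j}}\,(iz)^d .
\]
As $S(d,j)=0$ for $d<j$ and $S(j,j)=1$, this is a polynomial in $z$ with constant term $\iv{d=j}$. Summing over $j<k_h$ gives constant term $\iv{d<k_h}$, and subtracting that sum from $1^d$ gives constant term $\iv{d\ge k_h}$. Hence there are a finite set $\Lambda\subset\mathbb{Z}[z]$ and coefficients $\gamma_{h,q,\lambda}\in\mathbb{Q}[z^{-1}]$, independent of $d$, such that for all $d\ge0$ and $q\in\{0,1\}$ the sum $\sum_{\lambda\in\Lambda}\gamma_{h,q,\lambda}\lambda^d$ is a polynomial in $z$ with constant term $\iv{q=1\Leftrightarrow d\ge k_h}$. Constant terms of polynomials multiply, so every expanded structure satisfies
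\[
\iv{\text{\eqref{eq:defs} holds}}=[z^0]\prod_{a\in[n]}\prod_{h=1}^{r}\ \sum_{\lambda\in\Lambda}\gamma_{h,\iv{Q_h(a)},\lambda}\prod_{b\in[n]}\lambda^{\iv{\varphi_h(a,b)}}.
\]

Multiply by $\bu^\mu\prod_a\iv{\theta(a)}$ and expand, choosing one $\lambda_h(a)\in\Lambda$ for each $a$ and $h$. The \emph{color} of $a$ consists of these $r$ choices and the truth values of all atoms $P(a)$ and $P(a,a)$. The number $p$ of colors depends only on $\Psi$. Every factor is of one of two kinds. Either it belongs to one element and depends only on its color, or it belongs to a pair of distinct elements $a,b$ and depends only on their colors and on the atoms $P(a,b)$, $P(b,a)$.

Let $\alpha_i$ be the product of the factors of an element of color $i$. For $a,b$ of colors $i,j$, let $\beta_{ij}(\varepsilon,\delta)$ be the product of the factors of the pair, summed over all values of the atoms between $a$ and $b$ in which $R(a,b)=\varepsilon$ and $R(b,a)=\delta$. Different pairs have no such atom in common. The terms with a given coloring $\tau$ and a given digraph $G$ therefore add up to $\beta(G)\prod_a\alpha_{\tau(a)}$.

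It remains to sum over the colorings that agree with $\ev$. If $I_a$ is the set of colors that $\ev$ allows at $a$, take $A(\bc)$ to be the coefficient of $v_1^{c_1}\cdots v_p^{c_p}$ in $\prod_{a\in[n]}\sum_{i\in I_a}\alpha_iv_i$. This product has a fixed number of variables and can be expanded in polynomial time.
\end{proof}

\begin{remark}\label{rem:arity}
The same proof allows predicates of higher arity. Atoms on one element go into its color, and atoms on exactly two elements go with that pair. Every other atom is invisible to $\Psi$ and contributes a factor $1+u_P$ to $A(\bc)$.
\end{remark}

\section{The Component Polynomial}

\subsection{Definition}

\begin{definition}
The \emph{component polynomial} of $\Psi$ and $\ev$ on the domain $[n]$ is
\[
Z_n(\bu,s,t)=\sum_{\mu\models\Psi\land\ev}\bu^\mu\,s^{\scc(G(\mu))}\,t^{\cc(G(\mu))}.
\]
\end{definition}

\begin{theorem}\label{thm:main}
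For every fixed \Ctwo{} sentence $\Psi$, the polynomial $Z_n$ can be computed from $n$ and $\ev$ in polynomial time.
\end{theorem}

\subsection{Fast Calculation}\label{sec:fast}

Fix the pair weighting of Lemma~\ref{lem:normal}. Call an invariant $f$ \emph{tractable} if its \emph{table}, the list of all $\widehat f(\bc)$ with $|\bc|\le n$, can be computed in time polynomial in $n$. We must show that $s^{\scc}t^{\cc}$ is tractable.

A table has at most $(n+1)^p$ entries. Every invariant tabulated in this subsection takes values $0$ or $j\,s^at^b$ with $|j|,a,b\le n$. By Definition~\ref{def:table}, each entry is then a polynomial of degree $O(n^2)$ in a fixed number of variables, with integer coefficients of $O(n^2)$ bits. It therefore suffices to count arithmetic operations on entries.

The constant invariant $1$ is tractable: with $B_{ij}=\sum_{\varepsilon,\delta}\beta_{ij}(\varepsilon,\delta)$,
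\begin{equation}\label{eq:one}
\widehat 1(\bc)=\prod_iB_{ii}^{\binom{c_i}{2}}\prod_{i<j}B_{ij}^{c_ic_j}.
\end{equation}

All other tables are obtained by cutting digraphs in two. A vertex set $S$ of $G$ is \emph{closed} if no edge enters it from outside, and \emph{separated} if no edge enters or leaves it. Define
\[
(f*_0g)(G)=\sum_{S\text{ separated}}f(G[S])\,g(G-S),
\qquad
(f*_1g)(G)=\sum_{S\text{ closed}}f(G[S])\,g(G-S).
\]

\begin{lemma}[Cut formula]\label{lem:cut}
For $\kappa\in\{0,1\}$ we have $\widehat{f*_\kappa g}(\bc)=\sum_{\bd+\be=\bc}K_\kappa(\bd,\be)\,\widehat f(\bd)\,\widehat g(\be)$, where
\[
K_\kappa(\bd,\be)=\prod_i\binom{d_i+e_i}{d_i}\prod_{i,j}\bigl(\beta_{ij}(0,0)+\kappa\,\beta_{ij}(1,0)\bigr)^{d_ie_j}.
\]
In particular, $K_\kappa(\bc,\bm0)=K_\kappa(\bm0,\bc)=1$.
\end{lemma}

\begin{proof}
Choose $S$ before $G$. The binomial coefficients count the sets $S$ of configuration $\bd$. A digraph in which $S$ is closed is an independent choice of $G[S]$, of $G-S$, and, for each $a\in S$ and $b\notin S$, of either no edge or the single edge $a\to b$. Its weight is the product of the weights of these choices. If $S$ must be separated, only ``no edge'' is available.
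\end{proof}

An invariant $f$ is \emph{multiplicative} if $f(G)=\prod_Cf(G[C])$ over the weak components $C$ of $G$. In particular, it is $1$ on the empty digraph.

\begin{lemma}[Weak components]\label{lem:weak}
If $f$ is multiplicative and tractable, then so are $t^{\cc}f$ and $s^{\cc}f$.
\end{lemma}

\begin{proof}
Let $f^\circ(G)=\iv{\cc(G)=1}\,f(G)$, and let $\nu(G)$ be the number of vertices of $G$. Then
\[
\nu f=(\nu f^\circ)*_0f,
\]
because only the weak components $S$ contribute on the right, and each contributes $|S|\,f(G)$. For $\bc\ne\bm0$, Lemma~\ref{lem:cut} turns this into
\begin{equation}\label{eq:weak}
\widehat f(\bc)-\widehat{f^\circ}(\bc)=\frac1{|\bc|}\sum_{\substack{\bd+\be=\bc\\ \bd,\be\ne\bm0}}|\bd|\,K_0(\bd,\be)\,\widehat{f^\circ}(\bd)\,\widehat f(\be).
\end{equation}
The right side involves only smaller configurations. Proceeding by increasing $|\bc|$, we can thus compute either of the tables of $f$ and $f^\circ$ from the other.

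First compute the table of $f^\circ$. The invariant $g=t^{\cc}f$ is multiplicative with $g^\circ=tf^\circ$, so \eqref{eq:weak} for $g$ then gives the table of $g$. The same works with $s$ in place of $t$.
\end{proof}

Define $m_s(G)=(-s)^{\cc(G)}$ if every weak component of $G$ is strongly connected, and $m_s(G)=0$ otherwise. Let $m_1$ be its value at $s=1$.

\begin{lemma}[Strong components]\label{lem:strong}
The invariant $m_s$ is tractable if and only if $s^{\scc}$ is. The same holds with $s=1$.
\end{lemma}

\begin{proof}
We claim that $(m_s*_1s^{\scc})(G)=0$ for every nonempty $G$. If $S$ is closed, no directed cycle meets both $S$ and its complement. So the strong components of $G$ are those of $G[S]$ together with those of $G-S$. Moreover, $m_s(G[S])\ne0$ exactly when no edge joins two different strong components of $G[S]$. The sets that contribute are therefore exactly the unions of \emph{source components}, the strong components of $G$ that no edge enters.

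A union of $j$ source components contributes $(-s)^js^{\scc(G)-j}=(-1)^js^{\scc(G)}$. As $G$ has $q\ge1$ source components, the total is $s^{\scc(G)}(1-1)^q=0$, as claimed.

Both invariants equal $1$ on the empty digraph, so for $\bc\ne\bm0$ Lemma~\ref{lem:cut} gives
\begin{equation}\label{eq:strong}
\widehat{m_s}(\bc)+\widehat{s^{\scc}}(\bc)=-\sum_{\substack{\bd+\be=\bc\\ \bd,\be\ne\bm0}}K_1(\bd,\be)\,\widehat{m_s}(\bd)\,\widehat{s^{\scc}}(\be).
\end{equation}
Again the right side involves only smaller configurations, so either table can be computed from the other. This remains true after setting $s=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The invariants $m_1$ and $s^{\scc}$ are multiplicative, and $s^{\scc}$ becomes the constant $1$ at $s=1$. Starting from \eqref{eq:one}, tractability therefore passes along the chain
\[
1\ \xrightarrow{\text{Lemma \ref{lem:strong}}}\ m_1
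\ \xrightarrow{\text{Lemma \ref{lem:weak}}}\ s^{\cc}m_1=m_s
\ \xrightarrow{\text{Lemma \ref{lem:strong}}}\ s^{\scc}
\ \xrightarrow{\text{Lemma \ref{lem:weak}}}\ s^{\scc}t^{\cc}.
\]
Lemma~\ref{lem:normal} converts the last table into $Z_n$.
\end{proof}

\subsection{Applications}\label{sec:applications}

\begin{corollary}\label{cor:read}
Fix a \Ctwo{} sentence $\Psi$. Let $\rho$ be a rational-valued function of $\cc$, $\scc$, the cardinalities $|P|$ and the input, computable in polynomial time. Then $\sum_{\mu\models\Psi\land\ev}\rho\cdot W(\mu)$ can be computed in polynomial time.
\end{corollary}

\begin{proof}
$Z_n$ has polynomially many terms. Each coefficient counts the models with given values of $\cc$, $\scc$ and all $|P|$. These values determine $\rho$ and, by \eqref{eq:weight}, the weight $W(\mu)$.
\end{proof}

Taking $\rho=\iv{\scc=\ell}$, for instance, lifts the axiom that $R$ has $\ell$ strong components.

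\subsubsection{Axioms}

Tables~\ref{tab:single} and~\ref{tab:combined} use the following sentences, where $L$ is a fresh unary predicate with $w(L)=\overline w(L)=1$:
\begin{align*}
\Irr&=\forall x\,\lnot R(x,x), & \Sym&=\Irr\land\forall x\forall y\,(R(x,y)\to R(y,x)),\\
\Tot&=\forall x\forall y\,(R(x,y)\lor R(y,x)), & \Asym&=\forall x\forall y\,(R(x,y)\to\lnot R(y,x)),\\
\Inn&=\forall x\exists_{\le1}y\,R(y,x), & \Rt&=\forall x\,(\mathit{Root}(x)\leftrightarrow\lnot\exists y\,R(y,x)),\\
&& \Col&=\forall x\forall y\,\bigl(R(x,y)\to(L(x)\leftrightarrow\lnot L(y))\bigr).
\end{align*}
If $\mathit{Root}$ is only required to hold at the root, and may hold elsewhere, use $\leftarrow$ in $\Rt$.

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Conjoin to $\Psi$ the sentence in the row of the axiom. Let $\rho$ be the indicator that both the condition in that row and the input cardinality constraints hold, multiplied by $2^{-\cc}$ if the row uses $\Col$. We check that Corollary~\ref{cor:read} then returns the required count.

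The rows $\mathit{connected}_k$ and $SC$ restate the definitions. A simple graph is a forest exactly when it has $n-\cc$ edges, and under $\Sym$ it has $|R|/2$ edges. This gives $\mathit{forest}$ and $\mathit{tree}$. A structure has $2^{\cc}$ expansions satisfying $\Col$ if $R$ is irreflexive with bipartite underlying graph, and none otherwise. This gives $\mathit{bipartite}$.

The condition $\scc=n$ says that there is no directed cycle of length at least two, which gives $AC$. Together with $\Tot$, it says that $R$ is reflexive and $G(\mu)$ is an acyclic, hence transitive, tournament. This gives $LO$. Finally, in a DAG with all in-degrees at most one, walking backwards from any vertex leads along a unique path to a source, and adjacent vertices lead to the same source. Each weak component is thus a tree directed away from its only source. The converse is clear, so we obtain $DF$ and $DT$.
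\end{proof}

\subsubsection{From Tables to Graph Polynomials}

Although the main theorems no longer need them, the polynomials of \cite{KKWW26} follow too. Up to a shift of variables, their Weak Connectedness Polynomial is $\sum_\mu W(\mu)\,t^{\cc}$, which Corollary~\ref{cor:read} gives coefficient by coefficient. Their Strong Connectedness Polynomials are the two sums below. Here $\chi(q)$ and $\bar\chi(q)$ count the maps from the vertices to $[q]$ that increase strictly, respectively weakly, along every edge of $R$.

\begin{proposition}
Let $\mu$ range over the models of a fixed \Ctwo{} sentence that satisfy given ground unary literals and cardinality constraints. The polynomials $\sum_\mu W(\mu)\,t^{\cc}\chi(q)$ and $\sum_\mu W(\mu)\,t^{\cc}\bar\chi(q)$ in $t$ and $q$ can be computed in polynomial time.
\end{proposition}

\begin{proof}
Loops do not affect $\bar\chi$, and they make $\chi$ vanish, so for $\chi$ we first conjoin $\Irr$. For each integer $q\ge1$, both counts are multiplicative invariants. We have $\bar\chi(1)=1$, and $\chi(1)$ is the indicator of having no edges, whose table is \eqref{eq:one} with $\beta_{ij}(0,0)$ in place of $B_{ij}$. Splitting off the closed set of vertices mapped to $1$ gives
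\[
\chi(q+1)=\chi(1)*_1\chi(q),\qquad \bar\chi(q+1)=\bar\chi(1)*_1\bar\chi(q).
\]
Lemma~\ref{lem:cut} now yields the tables for $q=1,\dots,n+1$, whose coefficients still have $O(n^2)$ bits. Lemma~\ref{lem:weak} attaches $t^{\cc}$, Lemma~\ref{lem:normal} returns to models, and the weights and constraints are applied as in Corollary~\ref{cor:read}. Grouping the maps by their image shows that both counts are combinations of $\binom qi$ with $i\le n$. So these $n+1$ values determine the polynomials.
\end{proof}

Suppose now that a binary predicate defines a copy of the same simple graph $H$ in every model, and that there is at least one model. Require a fresh $R$ to be a symmetric subrelation of that predicate. Corollary~\ref{cor:read}, with unit weights and after division by the original number of models, counts the spanning subgraphs of $H$ by edges and components. These counts determine the Tutte polynomial of $H$, so it too is computable in polynomial time, as shown in \cite{KKWW26}.

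\section{Combinations of Axioms}

Since $Z_n$ records all the statistics jointly, combining axioms amounts to combining conditions.

\begin{proof}[Proof of Theorem~\ref{thm:combined}]
Proceed as for Theorem~\ref{thm:single}, using Table~\ref{tab:combined}. The first four rows are conjunctions of rows already checked; for $BiAC$, note that $\Col$ implies $\Irr$. For the last two rows, $\Asym$ says that $R$ is an orientation of a simple graph. That graph has $|R|$ edges, so it is a forest exactly when $|R|=n-\cc$. Every orientation of a forest is acyclic, so these are precisely the DAGs whose underlying graph is a forest.
\end{proof}

\section{Numerical Results}

As an illustration, take all loopless digraphs, so that $p=1$ and every $\beta_{11}(\varepsilon,\delta)$ is $1$. Then $K_\kappa(d,e)=\binom{d+e}{d}(1+\kappa)^{de}$, and \eqref{eq:weak} and \eqref{eq:strong} can be evaluated by hand:
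\[
\begin{array}{c|r|r|l|l}
n & \widehat 1 & \widehat{m_1} & \widehat{m_s} & \widehat{s^{\scc}}\\ \hline
1 & 1 & -1 & -s & s\\
2 & 4 & 0 & -s+s^2 & s+3s^2\\
3 & 64 & -16 & -18s+3s^2-s^3 & 18s+21s^2+25s^3\\
4 & 4096 & -1536 & -1606s+75s^2-6s^3+s^4 & 1606s+1173s^2+774s^3+543s^4
\end{array}
\]
In the last column, the coefficients of $s$ count strongly connected digraphs and those of $s^n$ count DAGs. For $n=4$, the final step of the chain gives $1606s+1098s^2+684s^3+446s^4$ as the coefficient of $t$, so $446$ of the DAGs are weakly connected. These three kinds of counts agree with the values in \cite{KKWW26}.

\section{Conclusion}

All fifteen axioms of \cite{KKWW26} follow from the distribution of weak and strong components, and recurrences \eqref{eq:weak} and \eqref{eq:strong} compute that distribution. The gain is in the proof; we make no claim about practical running time. The restriction to one distinguished relation cannot be dropped in general, since WFOMC with two acyclic relations is $\#\mathsf{P}_1$-hard \cite{KKK25}. It would be interesting to know which other statistics of a single relation can be added to $Z_n$.

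\end{document}
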